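\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setstretch{1.2}
\noindent{\Large\bf A short proof of the intersection cohomology recursion\\ for Popov--Vinberg varieties}\\

{\small
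\begin{quote}
\noindent {\em Abstract.}
Dancer, Martens, and Proudfoot showed that the affine closure of $G/U$ has no odd intersection cohomology, and that its Poincar\'e polynomial obeys a recursion over Levi subgroups. We give a short proof that needs no finite fields, normal slices, or equivariant cohomology. Each orbit closure is resolved by a vector bundle over a partial flag variety, and the decomposition theorem for these resolutions reduces the recursion to the binomial theorem.
\end{quote} }

\section{Introduction}
{\bf Background.}
Consider a simply connected, semisimple complex algebraic group $G$ with maximal unipotent subgroup $U$. The {\bf Popov--Vinberg variety} of $G$ is the affine closure $X_G := \Spec\cO(G/U)$. It goes back to \cite{VP}, and it appears in symplectic geometry as the universal implosion \cite{GJS}. Its intersection cohomology was computed for $\SL_3$ by Ho and Jeffrey \cite{HJ}, and for every $G$ by Dancer, Martens, and Proudfoot \cite[Theorem 3.4]{DMP}, whose answer takes the form of a recursion.

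The proof in \cite{DMP} identifies a normal slice to each orbit with a smaller Popov--Vinberg variety, constructs an action that contracts the slice, spreads the geometry out to a finite field, and counts points on the orbits. It then appeals to the main theorem of \cite{KLS}, which is proved by an induction on Frobenius eigenvalues using purity and the trace formula, and it returns to $\C$ by a comparison theorem. A second route, through equivariant intersection cohomology, is outlined in \cite[Remarks 3.6 and 3.7]{DMP}. That route also needs the slices, along with two inputs of the kind established by Brion and Joshua \cite{BJ}: odd vanishing for spherical varieties, of which $X_G$ is one, and equivariant perfection of orbit stratifications with attractive slices.\\
\\
{\bf Results.}
We give a direct proof of the whole of \cite[Theorem 3.4]{DMP}, namely the odd vanishing, the degree bound, and the recursion, for every $G$ (Theorem \ref{main}). No result of \cite{DMP}, \cite{KLS}, \cite{BJ}, or \cite{GJS} is used. The geometry that we need is proved in Section \ref{sec:geometry}, and the theorem is proved in Section \ref{sec:recursion}. Section \ref{sec:A} contains examples only.\\
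\\
{\bf Methods.}
We resolve all of the orbit closures at once. The fibers of the resolutions are partial flag varieties, and their normalized Poincar\'e polynomials, in a variable $z$, form a triangular matrix. The key observation is that this matrix is the value at $a=z^{-1}$ of a one-parameter group of matrices $F(a)$. The decomposition theorem factors it as $CM$, where $C$ records the stalks of the intersection cohomology sheaves and $M$ is symmetric under $z\mapsto z^{-1}$. The recursion is what remains of the identity
$$F(z^{-1}) = F(z^{-1}-z)\,F(z)$$
after $M$ is cancelled. Slices are not needed, because the factorization is unique and the matrix $F(z^{-1})$ for a Levi subgroup is a submatrix of the one for $G$.

The decomposition theorem is our only deep input, and it takes the place of purity in the original argument. We use it only for the constant sheaf on a smooth variety, a case that can be proved by classical Hodge theory \cite{dCM05}.

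Several ingredients are borrowed. The resolutions are collapsings in the sense of Kempf \cite{Kempf}, and the resolution of $X_G$ itself is studied, together with its fibers, in \cite[Section 7]{GJS}. The strategy of recovering stalks from the fibers of resolutions comes from the treatment of Kazhdan--Lusztig polynomials in \cite{GelMac, Springer}; see \cite{dCMM} for a toric version and \cite{CFS} for an algorithmic one. Triangular matrices with an involution are the usual language of Kazhdan--Lusztig--Stanley theory \cite{Stanley, KLS}. What we add is that, for $X_G$, the matrix of fibers lies on a one-parameter group and restricts correctly to Levi subgroups, and that these two facts give the recursion.

\section{Orbit closures and their resolutions}\label{sec:geometry}
Choose a Borel subgroup $B = TU$ with maximal torus $T$, and index the simple roots $\alpha_i$ and fundamental weights $\varpi_i$ by $\Delta := \{1,\ldots,\rk G\}$. As $G$ is simply connected, the $\varpi_i$ are a basis for the characters of $T$. For each dominant weight $\lambda$, pick a highest weight vector $v_\lambda$ in the irreducible representation $V_\lambda$. Put $v_i := v_{\varpi_i}$ and $E := \bigoplus_{i\in\Delta}V_{\varpi_i}$. With the indexing convention of \cite{DMP}, a subset $S\subset\Delta$ determines the following objects:
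\begin{itemize}
\item The vector $v_S := \sum_{i\in S}v_i\in E$, its orbit $O_S := G\cdot v_S$, and the subspace $A_S := \bigoplus_{i\in S}\C v_i$.
\item The group $P_S$ of elements that preserve each line $\C v_i$ with $i\in S$. This is the standard parabolic subgroup whose Levi factor has simple roots $\{\alpha_i\mid i\notin S\}$.
\item The derived group $G_S$ of that Levi factor. It is simply connected and semisimple, of rank $\rk G - |S|$.
\end{itemize}
Thus $R\subset S$ implies $P_S\subset P_R$, and we have $P_\emptyset = G_\emptyset = G$ and $P_\Delta = B$. The first lemma is classical \cite{VP}, and we recall its proof.

\begin{lemma}\label{embedding}
The variety $X_G$ is isomorphic to the closure of $O_\Delta$ in $E$.
\end{lemma}

\begin{proof}
The algebraic Peter--Weyl theorem gives $\cO(G/U) = \bigoplus_\lambda \cO_\lambda$, where $\cO_\lambda$ consists of the functions $g\mapsto \xi(gv_\lambda)$ with $\xi\in V_\lambda^*$. The summand $\cO_\lambda$ is irreducible under left translation by $G$, and it is the $\lambda$-weight space for right translation by $T$. Since $\cO(G/U)$ is a domain, $\cO_\lambda\cO_\mu$ spans a nonzero submodule of $\cO_{\lambda+\mu}$, hence all of it. The spaces $\cO_{\varpi_i}$ therefore generate $\cO(G/U)$. This means that pullback along $g\mapsto gv_\Delta$ is a surjection $\cO(E)\to\cO(G/U)$, and its kernel is the ideal of $O_\Delta$.
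\end{proof}

From now on we identify $X_G$ with $\overline O_\Delta$. For each $S\subset\Delta$, define
$$Y_S := \{(gP_S,x)\in G/P_S\times E \mid x\in gA_S\}.$$
This is a vector bundle of rank $|S|$ over $G/P_S$, so it is smooth and irreducible of dimension
$$n_S := \dim G/P_S + |S|.$$
It is closed in $G/P_S\times E$, so the projection $\pi_S:Y_S\to E$ is a projective morphism.

\begin{lemma}\label{resolution}
The orbit $O_S$ has dimension $n_S$, and
$$\pi_S(Y_S) = \overline O_S = \bigsqcup_{R\subset S}O_R.$$
For $R\subset S$, the map $\pi_S^{-1}(O_R)\to O_R$ is the pullback of the bundle $G/P_S\to G/P_R$ along the map $O_R\to G/P_R$ that sends $gv_R$ to $gP_R$. In particular, its fiber is $P_R/P_S$.
\end{lemma}

\begin{proof}
The torus $T$ rescales the vectors $v_i$ independently, so $A_S = \bigcup_{R\subset S}T\cdot v_R$ and therefore $\pi_S(Y_S) = G\cdot A_S = \bigcup_{R\subset S}O_R$. The union is disjoint, since the nonzero components of a point of $O_R$ are exactly those indexed by $R$.

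An element that fixes $v_R$ fixes each of its components, so the map $O_R\to G/P_R$ is well defined. For $R\subset S$ and $g,h\in G$, we have
$$(hP_S,\,gv_R)\in Y_S \iff h^{-1}gv_i\in\C v_i\ \text{ for all } i\in R \iff hP_R = gP_R,$$
which is the assertion about pullbacks. Taking $R=S$, we see that $\pi_S$ is bijective over $O_S$. The set $\pi_S^{-1}(O_S)$ is open and dense in $Y_S$, being the locus where no component indexed by $S$ vanishes. Hence $O_S$ has dimension $n_S$ and is dense in the closed set $\pi_S(Y_S)$.
\end{proof}

\section{Recursive formula}\label{sec:recursion}
We first recall what we need about intersection cohomology, always with rational coefficients and in the classical topology. For an irreducible variety $Z$ of dimension $n$, let $\IC_Z$ be the intersection cohomology sheaf, normalized to equal $\Q[n]$ on the smooth locus. It is a simple, self-dual perverse sheaf, and $\IH^{k+n}(Z) = \mathbb{H}^k(Z;\IC_Z)$. It has the following basic properties \cite{GM, BBD}:
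\begin{itemize}
\item {\bf Support.} If $\cH^k(\IC_Z)$ is nonzero at every point of a subvariety of dimension $m<n$, then $k+m<0$.
\item {\bf Cones.} If $Z$ is a closed subvariety of a vector space and is stable under scalars, then the stalk $\cH^k(\IC_Z)_0$ is isomorphic to $\IH^{k+n}(Z)$.
\end{itemize}
We use the decomposition theorem in the following form.

\begin{theorem}{\em \cite[Th\'eor\`eme 6.2.5]{BBD}}\label{decomposition}
Let $\pi:Y\to X$ be a projective morphism of complex varieties, with $Y$ smooth and irreducible. Then $\mathrm{R}\pi_*\Q_Y$ is a finite direct sum of shifts of intersection cohomology sheaves $\IC_Z(\cL)$, where $Z\subset X$ is closed and irreducible and $\cL$ is an irreducible local system on a smooth, dense, Zariski open subset of $Z$.
\end{theorem}

Following \cite{DMP}, we attach to $G$ the polynomials
$$P_G(t) := \sum_{i\geq 0}t^i\dim\IH^{2i}(X_G)\qquad\text{and}\qquad f_G(t) := \prod_{i=1}^{\rk G}(1-t^{m_i+1}),$$
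where the $m_i$ are the exponents of $G$. The exponents add up to $\dim G/B$, so $d_G := \deg f_G(t)$ is equal to $n_\Delta = \dim X_G$.

We will work in $\Z[z,z^{-1}]$, where a bar denotes the involution $z\mapsto z^{-1}$. Put $[m] := (z^{-m}-z^m)/(z^{-1}-z)$, and let $b_S$ be the product of the factors $[m+1]$ as $m$ runs over the exponents of $G_S$, with multiplicity. By definition, $\overline{b_S} = b_S$ and
\begin{equation}\label{f and b}
f_{G_S}(z^2) = z^{d_{G_S}}(z^{-1}-z)^{\rk G-|S|}\,b_S.
\end{equation}
The Bruhat decomposition and the product formula for the Poincar\'e polynomial of a Weyl group \cite[Sections 1.11 and 3.15]{Humphreys} show that, for $R\subset S$, the cohomology of $P_R/P_S$ is concentrated in even degrees and satisfies
\begin{equation}\label{flag}
\sum_{k}z^k\dim\HH^k(P_R/P_S) = z^{\dim P_R/P_S}\;\frac{b_R}{b_S}.
\end{equation}

In what follows, a {\bf matrix} has entries in $\Z[z,z^{-1}]$, has rows and columns indexed by the subsets of $\Delta$, and has $(R,S)$ entry zero unless $R\subset S$. For $a\in\Z[z,z^{-1}]$, define a matrix $F(a)$ by
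$$F(a)_{RS} := a^{|S\setminus R|}\;\frac{b_R}{b_S}\qquad (R\subset S).$$
The binomial theorem says that $\sum_{R\subset Q\subset S}a^{|Q\setminus R|}c^{|S\setminus Q|} = (a+c)^{|S\setminus R|}$, and therefore
\begin{equation}\label{group}
F(a)F(c) = F(a+c).
\end{equation}
Next, let $\IC_S$ be the intersection cohomology sheaf of $\overline O_S$, and define a matrix $C$ by
$$C_{RS} := \sum_k z^{k+n_R}\dim\cH^k(\IC_S)_{v_R}.$$
The stalks of $\IC_S$ at any two points of an orbit are isomorphic, so the normalization and the support property give
\begin{equation}\label{support}
C_{SS} = 1\qquad\text{and}\qquad C_{RS}\in z^{-1}\Z[z^{-1}]\quad\text{for } R\subsetneq S.
\end{equation}

\begin{lemma}\label{factor}
For each $S$, the sheaf $\IC_S$ is a direct summand of $K_S := \mathrm{R}\pi_{S*}\Q_{Y_S}[n_S]$. Moreover, there is a matrix $M$ with ones on the diagonal such that
$$F(z^{-1}) = CM\qquad\text{and}\qquad \overline M = M.$$
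\end{lemma}

\begin{proof}
By Lemma \ref{resolution} and proper base change, the restriction of $\cH^k(K_S)$ to an orbit $O_R\subset\overline O_S$ is pulled back from a local system on $G/P_R$. It is constant, because $G/P_R$ is simply connected. A direct summand of a constant sheaf on a connected space is constant, so each $\IC_Z(\cL)$ that Theorem \ref{decomposition} produces for $\pi_S$ also has constant cohomology sheaves on every orbit. Its support $Z$ is then irreducible and a finite union of orbit closures, hence equal to some $\overline O_Q$ with $Q\subset S$, and $\cL$ is trivial. Thus
\begin{equation}\label{summands}
K_S\;\cong\;\bigoplus_{Q\subset S}\;\bigoplus_{k\in\Z}\;\IC_Q[-k]^{\oplus \mu_{QS}(k)}
\end{equation}
for some multiplicities $\mu_{QS}(k)$, and we put $M_{QS} := \sum_k \mu_{QS}(k)z^k$. The number $\mu_{QS}(k)$ is determined by $K_S$, as the multiplicity of $\IC_Q$ in its $k^\text{th}$ perverse cohomology sheaf. Since $Y_S$ is smooth and $\pi_S$ is proper, $K_S$ is Verdier self-dual. Dualizing \eqref{summands} therefore gives $\mu_{QS}(k) = \mu_{QS}(-k)$, that is, $\overline M = M$.

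Now take stalks of \eqref{summands} at $v_R$ for $R\subset S$, and count a class of degree $k$ with weight $z^{k+n_R}$. The right-hand side gives $(CM)_{RS}$. On the left we have $\cH^k(K_S)_{v_R} = \HH^{k+n_S}(P_R/P_S)$, which by Equation \eqref{flag} gives
$$z^{n_R-n_S+\dim P_R/P_S}\;\frac{b_R}{b_S} = z^{-|S\setminus R|}\;\frac{b_R}{b_S} = F(z^{-1})_{RS}.$$
The case $R=S$ says that $M_{SS}=1$, so $\IC_S$ occurs unshifted in \eqref{summands}.
\end{proof}

We can now prove the theorem of Dancer, Martens, and Proudfoot.

\begin{theorem}\label{main}
We have $\IH^k(X_G) = 0$ for all odd $k$. For nontrivial $G$, we have $\deg P_G(t) < d_G/2$ and
\begin{equation}\label{recursion}
\frac{P_G(t)}{f_G(t)} = \sum_{S\subset\Delta}\frac{t^{d_{G_S}}P_{G_S}(t^{-1})}{f_{G_S}(t)}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{factor}, $\IH^k(X_G)$ is a direct summand of $\HH^k(Y_\Delta)\cong\HH^k(G/B)$, which is zero for odd $k$. The variety $X_G = G\cdot A_\Delta$ is stable under scalars and $v_\emptyset = 0$, so the cone property gives
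\begin{equation}\label{corner}
C_{\emptyset\Delta} = z^{-d_G}P_G(z^2).
\end{equation}
If $G$ is nontrivial, then $\emptyset\neq\Delta$, and the degree bound follows from \eqref{support}.

Next we find the rest of the column of $C$ indexed by $\Delta$. For $R\subsetneq R'$, Lemma \ref{factor} says that
\begin{equation}\label{algorithm}
C_{RR'} + M_{RR'} = F(z^{-1})_{RR'} - \sum_{R\subsetneq Q\subsetneq R'}C_{RQ}M_{QR'}.
\end{equation}
A Laurent polynomial is in exactly one way the sum of an element of $z^{-1}\Z[z^{-1}]$ and a bar-invariant element. By induction on $|R'\setminus R|$, the entries $C_{RR'}$ and $M_{RR'}$ are therefore determined by the entries of $F(z^{-1})$ whose indices lie between $R$ and $R'$. Now fix $S\subset\Delta$. The simple roots of $G_S$ are indexed by $\Delta\setminus S$, and $(G_S)_{R\setminus S} = G_R$ whenever $R\supset S$. Hence the relabeling $R\mapsto R\setminus S$ turns the submatrix of $F(z^{-1})$ indexed by the sets containing $S$ into the matrix $F(z^{-1})$ for the group $G_S$. By the uniqueness just proved, the same is true of $C$. Equation \eqref{corner} for $G_S$ now gives
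\begin{equation}\label{column}
C_{S\Delta} = z^{-d_{G_S}}P_{G_S}(z^2).
\end{equation}

Finally, each $b_S$ is bar-invariant, so applying the bar to $F(z^{-1}) = CM$ gives $F(z) = \overline CM$. By Equation \eqref{group},
$$CM = F(z^{-1}) = F(z^{-1}-z)\,F(z) = F(z^{-1}-z)\,\overline CM.$$
The matrix $M$ is unitriangular, hence invertible, and so
\begin{equation}\label{matrix}
C = F(z^{-1}-z)\,\overline C.
\end{equation}
By Equations \eqref{f and b} and \eqref{column}, the $(\emptyset,\Delta)$ entry of this identity reads
$$z^{-d_G}P_G(z^2) = \sum_{S\subset\Delta}\; z^{d_{G_S}-d_G}\frac{f_G(z^2)}{f_{G_S}(z^2)}\;\cdot\; z^{d_{G_S}}P_{G_S}(z^{-2}).$$
Multiplying by $z^{d_G}/f_G(z^2)$ and putting $t=z^2$ gives Equation \eqref{recursion}.
\end{proof}

\begin{remark}
The point counts of \cite{DMP} can be seen in the answer, although they play no part in the proof. Indeed, $z^{n_S}F(z-z^{-1})_{\emptyset S} = (-1)^{|S|}f_G(z^2)/f_{G_S}(z^2)$, and at $z^2=q$ this is their formula for the number of $\mathbb{F}_q$-points of $O_S$. The other entries of Equation \eqref{matrix} give the analogous recursions for the stalks of every $\IC_S$.
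\end{remark}

\section{Type A}\label{sec:A}
Equation \eqref{algorithm} is itself an algorithm for $P_G(t)$, and we run it for small special linear groups as a check. We label $S\subset\Delta$ by the sequence $\sigma$ of block sizes of $P_S\subset\SL_n$, so that $\emptyset$ has label $n$ and $\Delta$ has label $1\cdots1$. Then $b_\sigma = \prod_i\,[1][2]\cdots[\sigma_i]$.

\begin{example}
For $\SL_2$, we have $F(z^{-1})_{2,11} = 1+z^{-2}$. Thus $M_{2,11} = 1$, $C_{2,11} = z^{-2}$, and $P_{\SL_2}(t) = 1$. Here $\pi_\Delta$ is the blowup of the plane at the origin.
\end{example}

\begin{example}
For $\SL_3$ and $\sigma\in\{12,21\}$, we have $F(z^{-1})_{3,\sigma} = z+z^{-1}+z^{-3}$, so $C_{3,\sigma} = z^{-3}$. As in the previous example, $M_{\sigma,111}=1$. Therefore
$$C_{3,111}+M_{3,111} = z^{-2}[2][3] - 2z^{-3} = (z^{-5}+z^{-1}) + (z^{-1}+z),$$
and $P_{\SL_3}(t) = 1+t^2$, as found in \cite{HJ}.
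\end{example}

\begin{example}
For $\SL_4$, the intermediate entries are as follows:
$$\begin{array}{c|cccc}
\sigma & 13,\ 31 & 22 & 112,\ 211 & 121\\ \hline
C_{4,\sigma} & z^{-4} & z^{-5}+z^{-1} & z^{-7}+z^{-3} & z^{-7}+z^{-1}\\
M_{\sigma,1111} & z^{-1}+z & 1 & 1 & 1
\end{array}$$
Subtracting the six products $C_{4,\sigma}M_{\sigma,1111}$ from $z^{-3}[2][3][4]$ leaves
$$C_{4,1111}+M_{4,1111} = (z^{-9}+2z^{-5}+z^{-3}) + (z^{-3}+3z^{-1}+3z+z^3).$$
Hence $P_{\SL_4}(t) = 1+2t^2+t^3$, which is the value obtained in \cite[Section 4]{DMP}.
\end{example}

\end{document}
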